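# Generalized apparent horizons exist in Minkowski space, and a sharp mass theorem for boundaries of mixed trapping type

Claude

*Autonomous unpublished manuscript*

**Abstract.** A 2009 theorem of Khuri asserts that $E>|P|$ for asymptotically flat initial data with the dominant energy condition whose boundary satisfies $H\le|\mathrm{tr}_\Sigma k|$. We show that this is false. Smooth generalized apparent horizons are $C^1$-dense among the untrapped surfaces of every spacetime, including Minkowski space. We then prove a replacement in which a connected boundary may pass from future trapped to past trapped. The mass is positive when the transition has size at least $\pi$, in a scale-invariant sense, and can be negative for every smaller size. We also reduce the Penrose inequality for these boundaries to the future trapped case.

## 1. Introduction

### 1.1 Setting

Let $n\ge3$. An *exterior* is a smooth, connected, orientable initial data set $(M^n,g,k)$ with nonempty compact boundary $\Sigma$, such that the complement of a compact set is a single coordinate end on which
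$$g_{ij}-\delta_{ij}=O_2(r^{-q}),\qquad k_{ij}=O_1(r^{-1-q}),\qquad \tfrac{n-2}2<q<n-2 .$$
Faster decay is included by lowering $q$. We require that
$$\mu=\tfrac12\big(R_g+(\mathrm{tr}\,k)^2-|k|^2\big),\qquad J=\mathrm{div}\big(k-(\mathrm{tr}\,k)g\big)$$
be integrable. The dominant energy condition (DEC) is $\mu\ge|J|$, and $(E,P)$ is the ADM energy-momentum. *Strong decay* means that $O_2,O_1$ are replaced by $O_6,O_5$.

Let $\nu$ be the unit normal of $\Sigma$ pointing into $M$, and put
$$H=\mathrm{div}_\Sigma\nu,\qquad p=\mathrm{tr}_\Sigma k,\qquad \omega=k(\nu,\cdot)|_{T\Sigma},\qquad\theta_\pm=H\pm p .$$
Following Bray and Khuri [5], $\Sigma$ is *generalized trapped* if $H\le|p|$, and is a *generalized apparent horizon* if $H=|p|$. Note that $H-|p|=\min(\theta_+,\theta_-)$. We call $\Sigma$ *classically trapped* if each component has either $\theta_+\le0$ everywhere or $\theta_-\le0$ everywhere.

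The *enclosing area* $A$ is the infimum of $|\partial D|$ over closed connected smooth domains $D\subset M$ containing a neighbourhood of infinity. Parts of $\partial D$ lying on $\Sigma$ are counted. The Penrose inequality is
$$E>|P|\quad\text{and}\quad\sqrt{E^2-|P|^2}\ \ge\ \frac12\Big(\frac{A}{|S^{n-1}|}\Big)^{\frac{n-2}{n-1}}.\tag{P}$$

### 1.2 Previous results

For classically trapped boundaries, the positive mass theorem in the spin case is due to Gibbons, Hawking, Horowitz and Perry [10], Herzlich [11], and Bartnik and Chruściel [4]. Lee, Lesourd and Unger [16] proved that the DEC implies $E\ge|P|$ for such boundaries when $n\le7$, without a spin assumption. They obtained $E>|P|$ under stronger asymptotics. See Tsang [22] for higher dimensions. Allen, Bryden, Kazaras and Khuri [1] proved a Penrose inequality with a suboptimal constant for $n=3$. The strongest statement is in a recent preprint.

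**Theorem O** (OpenAI [19, §1.1]). *Let an exterior satisfy the DEC, $\theta_+\le0$ on all of $\Sigma$, and $A>0$. If $n\ge5$, assume strong decay. Then* (P) *holds.*

Other boundary conditions have also been studied. Almaraz, de Lima and Mari [2] and Chai [7] treat noncompact boundaries under conditions involving a constant tilt angle. Kazaras, Khuri and Lin [13] and Jang and Wood [12] prove $E\ge|P|$ for data with creases or corners. Ellithy, Kakkat and McCormick [9] treat certain untrapped boundaries whose intrinsic scalar curvature is large enough.

For generalized trapped boundaries, Khuri [14] asserted that the DEC implies $E>|P|$ when $n=3$. This was his answer to Wald's question whether Minkowski space contains generalized apparent horizons. It is quoted as such in [5, 8, 17], and I know of no correction. Eichmair [8] reports that Galloway found generalized trapped *curves* in $\mathbb R^{2,1}$. Carrasco and Mars [6] showed that generalized horizons can violate the sharp constant in (P), in examples of positive mass.

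### 1.3 A counterexample to the theorem of [14]

In $\mathbb R^{3,1}$ use cylindrical coordinates $(t,\varrho,\varphi,z)$, and let $d=\sqrt{(\varrho-2)^2+z^2}$. Let $\chi\in C_c^\infty(\frac12,\frac32)$ equal $1$ near $1$. For a large integer $j$ set
$$M_j=\big\{\,t=32j^{-2}\chi(d)\cos j\varphi,\quad d\ge1+4j^{-2}\cos2j\varphi\,\big\}.$$
This hypersurface is spacelike and agrees with $\{t=0\}$ outside a compact set. Thus $\mu=0$, $J=0$, $E=0$ and $P=0$.

The torus $\{d=1\}$ has mean curvature $2-2/\varrho$, with $1\le\varrho\le3$. The perturbation is $O(1/j)$ in $C^1$ and bounded in $C^2$. Hence on $\partial M_j$ (see (2.1) below)
$$H=2-\frac2\varrho+\frac{16}{\varrho^2}\cos2j\varphi+O(1/j),\qquad p=-\frac{32}{\varrho^2}\cos j\varphi+O(1/j).$$
Since $\cos2x-2|\cos x|\le-1$,
$$H-|p|\le\frac43-\frac{16}9+O(1/j)<0 .$$
So the boundary is strictly generalized trapped and the mass is zero.

The proof in [14] imposes one chirality condition on a spinor where $\theta_+\le0$ and the opposite one where $\theta_-\le0$. If both are needed on one component, the boundary projection is discontinuous, and the existence theory of [4] invoked there does not apply.

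### 1.4 New results

The failure is not special to this example.

**Theorem 1.** *Let $\Sigma$ be a closed hypersurface, with a chosen unit normal, in the interior of a spacelike hypersurface $S$ of any time-oriented $(n+1)$-dimensional spacetime.*

*(a) There are diffeomorphisms $\Phi$ of the spacetime, supported near $\Sigma$ and arbitrarily $C^1$-close to the identity, such that $\Phi(S)$ is spacelike and $H<|p|$ on $\Phi(\Sigma)$.*

*(b) If $H>|p|$ on $\Sigma$, they can instead be chosen so that $\Phi(\Sigma)$ is a smooth generalized apparent horizon.*

**Corollary 2.** *Let $m\in\mathbb R$ and $R>0$ satisfy $R^{n-2}>2m$. There are vacuum exteriors with $E=m$, $P=0$ and $A$ arbitrarily close to $|S^{n-1}|R^{n-1}$, whose boundary is a smooth spherical generalized apparent horizon. For $m=0$ they lie in Cauchy surfaces of Minkowski space.*

A correct theorem must therefore control how the boundary passes between the two kinds of trapping. For $\beta:\Sigma\to[-\frac\pi2,\frac\pi2]$ define
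$$\Theta_\beta=H+p\sin\beta+\big|\,d\beta+\omega\cos\beta\,\big| .$$

**Definition.** $\Sigma$ is *tilt-trapped* if for every $\varepsilon>0$ there is a smooth $\beta$ with $\Theta_\beta<\varepsilon$ on $\Sigma$.

We have $\Theta_{\pm\pi/2}=\theta_\pm$ and $\Theta_\beta\ge H-|p|$. Hence
$$\text{classically trapped}\ \Longrightarrow\ \text{tilt-trapped}\ \Longrightarrow\ \text{generalized trapped}.$$

**Theorem 3.** *Let $(M,g,k)$ be an exterior with the DEC and tilt-trapped boundary.*

*(a) If $M$ is spin, in particular if $n=3$, then $E>|P|$.*

*(b) In every dimension there are exteriors $M_j$ with the DEC and the same decay, whose boundary is a sphere with $\theta_+<0$, such that*
$$E_j\to E,\qquad P_j=P,\qquad\liminf A_j\ge A>0 .$$
*In particular $E\ge|P|$ for $n\le7$, by* [16].

*(c) By (b) and Theorem O, the sharp inequality* (P) *holds in every dimension without a spin assumption, assuming strong decay if $n\ge5$.*

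Part (c) is the only result here that depends on the unrefereed preprint [19]. It extends Theorem O from future trapped to tilt-trapped boundaries. Section 7 gives a tilt-trapped boundary that is not enclosed by any classically trapped surface. I do not treat the equality case of (P).

The last theorem gives a concrete criterion and shows that it is sharp. Say that $\Sigma$ has a *transition of size $\ell$* if there are disjoint closed sets $\Sigma_+,\Sigma_-\subset\Sigma$ and a constant $h>0$ with
$$\theta_\pm\le0\ \text{ on }\Sigma_\pm,\qquad H+\sqrt{p^2+|\omega|^2}\le-h\ \text{ elsewhere},\qquad h\cdot\mathrm{dist}_\Sigma(\Sigma_+,\Sigma_-)\ge\ell .$$
Such a boundary is generalized trapped for any $\ell>0$.

**Theorem 4.** *Let $n\ge3$.*

*(a) A boundary with a transition of size $\pi$ is tilt-trapped, so Theorem 3 applies.*

*(b) For every $0<\ell<\pi$ there is a vacuum exterior with $E<0$ whose boundary has a transition of size $\ell$.*

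*(c) For every $0\le c<1$ there are a vacuum exterior with $E<0$ and a smooth $\beta$ such that $H+p\sin\beta+c\,|d\beta+\omega\cos\beta|<0$.*

**Sources of the methods.** For constant $\beta$, the condition $\Theta_\beta\le0$ is Chai's tilted condition [7]. A variable angle appears in the rigidity theory of compact data in [3]. For $|\beta|<\pi/2$, the condition is the crease condition of [13] for gluing $M$ to its mirror image. The conformal step follows an idea of Schoen and Yau [21], in the form used in [12, 19]. Smoothing in Gaussian coordinates goes back to Miao [18], and the spinor method is Witten's [23]. The oscillating perturbations are in the spirit of Nash's corrugations.

## 2. Proof of Theorem 1 and Corollary 2

We may assume that $\Sigma$ is connected. Let $T$ be the future unit normal of $S$, with the convention $k(X,Y)=\langle\nabla_XT,Y\rangle$. Then $\theta_\pm=-\langle\vec H,\nu\pm T\rangle$, where $\vec H$ is the mean curvature vector. A boost of the frame $(\nu,T)$ multiplies $\theta_\pm$ by positive functions. So the sign of $\min(\theta_+,\theta_-)$ does not depend on the frame.

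Use coordinates $(x,y,t)\mapsto\exp_x(y\nu+tT)$ near $\Sigma$, and consider a graph $y=u(x)$, $t=v(x)$. It is the image of $\Sigma$ under
$$\Phi(x,y,t)=(x,\ y+\chi u,\ t+\chi v),$$
where $\chi(y,t)$ is a fixed cutoff equal to $1$ near $0$. If $(u,v)$ is $C^1$-small, then $\Phi$ is a diffeomorphism $C^1$-close to the identity and $\Phi(S)$ is spacelike. It therefore suffices to find suitable $C^1$-small graphs.

Give the graph the normal frame obtained by projecting and orthonormalizing $\partial_t,\partial_y$. Put $w=(w_+,w_-)=(u-v,\,u+v)$. The pair $\theta[w]=(\theta_+,\theta_-)$ is a quasilinear second-order operator in $w$. Where the $1$-jet of $w$ vanishes, $\vec H$ changes by $(\Delta u)\nu+(\Delta v)T$, with $\Delta$ the Laplacian of $\Sigma$. Thus
$$\theta[w]=\theta^0-\Delta w+Q(w),\qquad Q(w)=a(x,w,\nabla w)\cdot\nabla^2w+b(x,w,\nabla w).\tag{2.1}$$
Here $\theta^0=\theta[0]$, and $a,b$ are smooth and vanish when $(w,\nabla w)=0$. For $C^1$-small $w,w'$ this gives
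$$|Q(w)-Q(w')|\le C\|w-w'\|_{C^1}\big(1+|\nabla^2w|\big)+C\|w'\|_{C^1}|\nabla^2(w-w')|.\tag{2.2}$$

### Proof of (a)

Let $z$ be a Morse function on $\Sigma$. In normal coordinates about each critical point take $v=0$ and $u=\Lambda\,\eta(|x|/\lambda)|x|^2$, where $\eta$ is a cutoff equal to $1$ near $0$. At the critical point, $\theta_\pm=\theta^0_\pm-2(n-1)\Lambda$. Choose $\Lambda$ large and then $\lambda$ small. After this $C^1$-small change, we may assume that $\theta_\pm^0<0$ at all critical points of $z$.

By compactness there is then $K>0$ with $\max(\theta^0_+,\theta_-^0)<K|\nabla z|^2$ on $\Sigma$. Take
$$u=\frac K{4j^2}\cos2jz,\qquad v=\frac{2K}{j^2}\cos jz .$$
By (2.1) and (2.2),
$$\theta_\pm=\theta^0_\pm+K|\nabla z|^2(\cos2jz\mp2\cos jz)+O(1/j).$$
Hence $\min(\theta_+,\theta_-)\le\max(\theta^0_+,\theta^0_-)-K|\nabla z|^2+O(1/j)$, which is negative for large $j$. ∎

### Proof of (b)

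We will make $\theta_+$ and $\theta_-$ nonnegative with disjoint supports. Constants below are independent of a small parameter $\delta$.

Choose a maximal $\delta$-separated set $\{x_i\}\subset\Sigma$. Partition $\Sigma$ into measurable cells with $B(x_i,\delta/2)\subset V_i\subset\overline B(x_i,\delta)$. For each $i$ choose $\rho_i^+,\rho_i^-\in C_c^\infty(B(x_i,\delta/2))$ with disjoint supports, such that $0\le\rho_i^\pm\le C$ and $\int\rho_i^\pm=|V_i|$. For a pair of functions $G=(G_+,G_-)$ define
$$(\mathcal TG)_\pm=\sum_i\rho_i^\pm\,\frac1{|V_i|}\int_{V_i}G_\pm .$$

Put $N=2n^2$. Jensen's inequality gives $\|\mathcal TG\|_{L^N}\le C\|G\|_{L^N}$. Also $\mathcal TG-G$ has mean zero on every cell. Let $w=\mathcal SG$ be the mean-zero solution of $-\Delta w=\mathcal TG-G$. Elliptic estimates give
$$\|w\|_{C^{1,1/2}}\le C\|w\|_{W^{2,N}}\le C\|G\|_{L^N}.\tag{2.3}$$
Subtracting $w(x_i)$ on each cell, we obtain
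$$\int|\nabla w|^2=\sum_i\int_{V_i}(w-w(x_i))\cdot(\mathcal TG-G)\le C\delta\|G\|_{L^N}^2 .$$
On the $(n-1)$-manifold $\Sigma$ we have the interpolation inequality
$$\|f\|_\infty^{2n}\le C\|f\|_{L^2}^2\|f\|_{C^{0,1/2}}^{2n-2}.$$
Indeed, $|f|\ge\frac12\|f\|_\infty$ on a ball of radius comparable to $(\|f\|_\infty/\|f\|_{C^{0,1/2}})^2$. Applying this to $|\nabla w|$ gives
$$\|\mathcal SG\|_{C^1}\le C\delta^{1/(2n)}\|G\|_{L^N}.\tag{2.4}$$

Consider the map $G\mapsto\theta^0+Q(\mathcal SG)$ on the closed unit ball about $\theta^0$ in $L^N$. By (2.2)–(2.4), its image lies within $C\delta^{1/(2n)}$ of $\theta^0$, and its Lipschitz constant is at most $C\delta^{1/(2n)}$. For small $\delta$ it therefore has a fixed point $G$. Then $w=\mathcal SG$ satisfies
$$\theta[w]=\theta^0+Q(w)-\Delta w=G+(\mathcal TG-G)=\mathcal TG .\tag{2.5}$$
By Hölder's inequality,
$$\frac1{|V_i|}\int_{V_i}|G-\theta^0|\le C\delta^{-(n-1)/N}\delta^{1/(2n)}=C\delta^{1/(2n^2)} .$$
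Since $\theta_\pm^0>0$, all cell averages of $G_\pm$ are positive for small $\delta$. So the two components of $\mathcal TG$ are smooth, nonnegative and disjointly supported. Thus $\min(\theta_+,\theta_-)\equiv0$.

The system (2.5) has a smooth right side. Its principal part is close to $-\Delta$ and has Hölder coefficients. Schauder theory and bootstrapping show that $w$ is smooth. Finally $\|w\|_{C^1}\to0$ as $\delta\to0$, by (2.4). ∎

### Proof of Corollary 2

Apply (b) to the sphere of area radius $R$ in the static slice of the Schwarzschild spacetime of mass $m$. This sphere has $H>0=p$, and its exterior has enclosing area $|S^{n-1}|R^{n-1}$. The end is unchanged by $\Phi$. The induced metrics converge uniformly, so the enclosing areas converge. For $m=0$, the slice $\Phi(S)$ is a compactly supported $C^1$-small perturbation of a hyperplane, hence a Cauchy surface. ∎

Passing to outermost horizons does not restore positivity. For $m=0$ and $n\le7$, Eichmair's theorem [8] provides an outermost, outer area-minimizing $C^{2,\alpha}$ generalized apparent horizon enclosing ours. The mass is still zero.

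## 3. Doubling across a tilt-trapped boundary

Let $(M,g,k)$ be as in Theorem 3.

### 3.1 Making the inequalities strict

**Lemma 5.** *There is a smooth $w>0$ on $M$ with $\Delta w+|k||\nabla w|<0$ on $M$ and $\partial_\nu w<0$ on $\Sigma$. Moreover $w=O_l(r^{2-n})$ for every $l$, and $\Delta w\in L^1$.*

*Proof.* On the region between $\Sigma$ and a large coordinate sphere $S_R$, solve
$$\Delta\rho=1,\qquad\partial_\nu\rho=1\text{ on }\Sigma,\qquad\rho=0\text{ on }S_R .$$
The maximum is attained only on $S_R$, and $\partial_r\rho>0$ there by Hopf's lemma. Extend $\rho$ smoothly so that $\partial_r\rho>0$ for $r\ge R$ and $\rho=r$ for large $r$. Then $\Delta\rho=1$ at every critical point.

For a smooth function $G$ to be chosen, put $F(x)=\int_x^\infty\exp(\int_0^\xi G)\,d\xi$ and $w=F(\rho)$. Since $F'<0$,
$$\Delta w+|k||\nabla w|=F'(\rho)\Big[G(\rho)|\nabla\rho|^2+\Delta\rho-|k||\nabla\rho|\Big].$$
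Let $G_0(x)=-(n-1)/x+x^{-3/2}$. Because $q>\frac12$, there is $R_1$ such that the bracket is positive on $\{\rho\ge R_1\}$ whenever $G\ge G_0$ there. On the compact set $\{\rho\le R_1\}$, it is positive if $G$ is a large constant.

Take $G$ equal to such a constant for $x\le R_1$, at least $G_0$ for $x\ge R_1$, and equal to $G_0$ for large $x$. Then $F'(x)=-Cx^{1-n}\exp(-2x^{-1/2})$ for large $x$. This gives the stated decay, and $\Delta w=O(r^{-n-1/2})$. ∎

For $\varepsilon>0$ put $U=1+\varepsilon w$, $e^\phi=U^{2/(n-2)}$ and $(g_\varepsilon,k_\varepsilon)=(e^{2\phi}g,\,e^\phi k)$. With $b_n=2(n-1)/(n-2)$, the conformal transformation laws are
$$e^{2\phi}\mu_\varepsilon=\mu-b_n\frac{\Delta U}U,\qquad e^{2\phi}|J_\varepsilon|_{g_\varepsilon}=\Big|J+b_n\frac{k(\nabla U,\cdot)}U\Big|_g,\qquad e^\phi\,\Theta^\varepsilon_\beta=\Theta_\beta+b_n\frac{\partial_\nu U}U .$$
So $(M,g_\varepsilon,k_\varepsilon)$ is an exterior with the same decay, and
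$$\mu_\varepsilon>|J_\varepsilon|,\qquad g_\varepsilon\ge g,\qquad E_\varepsilon=E+O(\varepsilon),\qquad P_\varepsilon=P.\tag{3.1}$$
Since $\Sigma$ is tilt-trapped, some smooth $\beta$ has $\Theta_\beta^\varepsilon<0$. Multiplying $\beta$ by a constant slightly less than $1$, we may also assume $|\beta|<\pi/2$.

### 3.2 The neck

**Proposition 6.** *Let an exterior satisfy $\mu>|J|$ and $\Theta_\beta<0$, where $|\beta|<\pi/2$. Define $s\in C^\infty(\Sigma)$ by $\tanh s=\sin\beta$. Let $\gamma$ be the metric of $\Sigma$, and let $M'$ be a second copy of $M$. For small $\delta>0$ there are smooth data $(\hat g,\hat k)$ with the DEC on*
$$\hat M=M'\cup\big(\Sigma\times[-\delta,\delta]\big)\cup M,$$
*where $M$ is attached at $y=\delta$, with the following properties.*

*(i) On $M$ and on $M'$, they differ from $(g,k)$ by at most $\delta$ in $C^1\times C^0$, and only within distance $\delta$ of the boundary.*

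*(ii) On the neck, $\hat g=dy^2+\gamma_y$ with $\gamma_y=\gamma+O(\delta)$, and*
$$\hat k(\partial_y,\cdot)=-\frac{2s}\delta\Big(1-\frac{|y|}\delta\Big)dy+O(1).$$

*The implied constants are independent of $\delta$.*

*Proof.* Consider data of the form
$$dy^2+\gamma_y,\qquad\kappa\,dy^2+dy\otimes\omega_y+\omega_y\otimes dy+B_y .$$
Write $L_y=\frac12\partial_y\gamma_y$, $H_y=\mathrm{tr}_{\gamma_y}L_y$ and $p_y=\mathrm{tr}_{\gamma_y}B_y$. With $d$ and $\mathrm{div}$ taken along the level sets, the constraint equations read
$$\begin{aligned}
\mu&=-\partial_yH_y+\kappa p_y+\tfrac12\big(R_{\gamma_y}-H_y^2-|L_y|^2+p_y^2-|B_y|^2\big)-|\omega_y|^2,\\
J(\partial_y)&=-\partial_yp_y+\kappa H_y+\mathrm{div}\,\omega_y-\langle L_y,B_y\rangle,\\
J|_{T\Sigma}&=\partial_y\omega_y-d\kappa+H_y\omega_y+\mathrm{div}B_y-dp_y .
\end{aligned}\tag{3.2}$$

*Step 1: the half neck.* Boost the boundary data by $s$:
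$$H_*=H\cosh s+p\sinh s,\qquad p_*=H\sinh s+p\cosh s,\qquad\omega_*=\omega+ds .$$
Since $\cosh s=1/\cos\beta$ and $ds=d\beta/\cos\beta$,
$$H_*+|\omega_*|=\Theta_\beta/\cos\beta<0.\tag{3.3}$$
For $\tau\in[0,1]$ put $\sigma=-(2\tau-\tau^2)s$ and
$$\mathsf H=\tau H_*\cosh\sigma+p_*\sinh\sigma,\qquad\mathsf p=\tau H_*\sinh\sigma+p_*\cosh\sigma,\qquad\mathsf w=\tau\omega_*+d\sigma .$$
This triple equals $(H,p,\omega)$ at $\tau=1$ and $(0,p_*,0)$ at $\tau=0$.

Let $L^\circ$ and $B^\circ$ be the trace-free parts of the second fundamental form of $\Sigma$ and of $k|_{T\Sigma}$. For $y=\delta\tau\in[0,\delta]$, with primes denoting $\partial_\tau$, define
$$\gamma_y=\gamma-2\delta\int_\tau^1\Big(\frac{\mathsf H(\xi)}{n-1}\gamma+\xi L^\circ\Big)d\xi,\qquad B_y=\frac{\mathsf p}{n-1}\gamma+B^\circ,$$
$$\omega_y=\mathsf w,\qquad\kappa=k(\nu,\nu)+\frac{\sigma'}\delta .$$
Then $H_y=\mathsf H+O(\delta)$ and $p_y=\mathsf p+O(\delta)$ in $C^1(\Sigma\times[0,1])$. In each line of (3.2), only the first two terms can be unbounded as $\delta\to0$. Up to errors $O(\delta)$,
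$$\begin{aligned}
\delta\mu&=-\mathsf H'+\sigma'\mathsf p=-H_*\cosh\sigma,\\
\delta J(\partial_y)&=-\mathsf p'+\sigma'\mathsf H=-H_*\sinh\sigma,\\
\delta J|_{T\Sigma}&=\mathsf w'-d\sigma'=\omega_* .
\end{aligned}$$
By (3.3), for small $\delta$ we have $\mu>0$ and
$$\delta^2(\mu^2-|J|^2)=H_*^2-|\omega_*|^2+O(\delta)>0$$
on the closed half neck.

*Step 2: gluing.* Extend $y$ into $M$ as $\delta+\mathrm{dist}(\cdot,\Sigma)$. At $y=\delta$ the tensors $\gamma_y,L_y,B_y,\omega_y$ agree with those of $M$. So does $\kappa$, because $\sigma'(1)=0$. At $y=0$ we have $L_y=0$ and $\omega_y=0$.

Define the data on the other half of $\hat M$ by pulling back under the reflection $y\mapsto-y$. The metric is then $C^{1,1}$ and the second tensor is Lipschitz. Both are smooth up to each side of the seams $y=0,\pm\delta$. Away from the seams, $\mu-|J|$ has a positive lower bound on $\{|y|\le2\delta\}$.

*Step 3: smoothing.* Fix $\delta$, and convolve the data in $y$ with a nonnegative mollifier $\eta_\lambda$. The results are smooth and converge in $C^1\times C^0$ as $\lambda\to0$.

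The pair $(\mu,J)$ is affine in the bounded quantities $(\partial^2g,\partial k)$, and its coefficients are smooth functions of the continuous quantities $(g,\partial g,k)$. Hence the densities of the mollified data equal $\eta_\lambda*(\mu,J)+o(1)$ uniformly. Norms are convex and the metric is continuous, so $\mu>|J|$ persists for small $\lambda$.

Finally, splice the mollified data to the original data with a fixed cutoff that varies only in a compact part of $\{\delta<|y|<2\delta\}$. The convergence there is smooth, so the strict DEC is preserved. Properties (i) and (ii) hold for small $\lambda$. ∎

Now take $\varepsilon_j\to0$ and apply Proposition 6 to $(g_{\varepsilon_j},k_{\varepsilon_j})$. The function $s=s_j$ and the implied constants depend on $j$. Below, $C_j$ denotes constants that depend on $j$ but not on $\delta$. Only finitely many occur for each $j$, and we choose $\delta_j\to0$ so that $C_j\delta_j\to0$ for all of them.

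Call the resulting doubles $\hat M_j$. On both $M$ and $M'$, their data converge to $(g,k)$ in $C^1\times C^0$ with uniform decay bounds. By (3.1), the end in $M$ has $E_j\to E$ and $P_j=P$.

## 4. Proof of Theorem 3(b) and (c)

For any exterior, with infima over compactly supported Lipschitz functions,
$$A=\inf_{f|_\Sigma=1}\int_M|\nabla f|=\inf_F\Big(\int_M|\nabla F|+\int_\Sigma|F-1|\Big).\tag{4.1}$$
To see this, first let $D$ be an admissible domain. Take $f=1$ off $D$ and $f=\max(0,1-\mathrm{dist}(\cdot,\partial D)/\lambda)$ on $D$. Then $\int|\nabla f|\to|\partial D|$ as $\lambda\to0$. So $A$ is at least the first infimum, which is at least the second.

Conversely, any $F$ can be changed in a thin collar to equal $1$ near $\Sigma$, and then smoothed. This increases $\int|\nabla F|$ by at most $\int_\Sigma|F-1|+o(1)$. For the new function, the coarea formula gives a regular value $c\in(0,1)$ with $|\{F=c\}|\le\int|\nabla F|$. The unbounded component of $\{F\le c\}$ is admissible. This proves (4.1).

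Also $A>0$. Indeed, $M$ contains a tube that runs from a disc in $\Sigma$ to infinity and is bi-Lipschitz to $B^{n-1}\times[0,\infty)$. Each $f$ in (4.1) drops from $1$ to $0$ along every ray of this tube.

Let $M_j$ be $\hat M_j$ with the region $\{r>R\}$ of $M'$ removed, for large $R$. The normal of the new boundary points towards decreasing $r$, so
$$\theta_+=-\frac{n-1}R+O(R^{-1-q})<0 .$$
Thus $M_j$ is an exterior with the DEC, the same decay as $M$, and a strictly future trapped spherical boundary.

Let $f$ be a compactly supported Lipschitz function on $M_j$ with $f=1$ on $\partial M_j$. Extend it by $1$ to the rest of $M'$. Identify $M'$ with $M$ and set
$$F=f|_M+1-f|_{M'} .$$
This function has compact support in $M$. For $x\in\Sigma$,
$$|F(x)-1|=|f(x,\delta_j)-f(x,-\delta_j)|\le\int_{-\delta_j}^{\delta_j}|\partial_yf|\,dy .$$
By (4.1) and Proposition 6,
$$A\le\int_M|\nabla F|+\int_\Sigma|F-1|\le(1+o(1))\int_{M_j}|\nabla f|,$$
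where $o(1)$ is independent of $f$. Hence $\liminf A_j\ge A$, which proves (b).

For (c), Theorem O gives
$$E_j\ge\Big(|P|^2+\tfrac14\big(A_j/|S^{n-1}|\big)^{\frac{2(n-2)}{n-1}}\Big)^{1/2}.$$
Let $j\to\infty$ and use $A>0$. ∎

## 5. Proof of Theorem 3(a)

The spacetime spinor bundle of spin initial data has a positive definite Hermitian metric and a compatible connection $\nabla$ induced by $g$. Clifford multiplication by a tangent vector $Y$ and by the timelike normal defines a self-adjoint endomorphism $c(Y)$. The map $c$ is $\nabla$-parallel, and
$$c(Y)c(Z)+c(Z)c(Y)=2g(Y,Z).$$
The spacetime connection is $\tilde\nabla_Y=\nabla_Y+\frac12c(k(Y))$. We use Witten's theorem in its standard form [23, 20]; see also [4, §11] and [15, §8.3].

> Consider complete spin data without boundary, with the DEC and finitely many asymptotically flat ends. Fix an end, with energy-momentum $(E,P)$. There are a constant unit spinor $\psi_\infty$, depending only on $P$, and a smooth spinor $\psi$ with
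> $$\int|\tilde\nabla\psi|^2\le c_n(E-|P|).$$
> Here $(\psi-\psi_\infty)/r\in L^2$ on the chosen end, and $\psi/r\in L^2$ on the other ends.

The double of a spin manifold is spin. Applying the theorem to $\hat M_j$ and the end in $M$ gives spinors $\psi_j$, and shows that $E\ge|P|$. Suppose that $E=|P|$. Then
$$\int_{\hat M_j}|\tilde\nabla\psi_j|^2\to0.\tag{5.1}$$

**Step 1: limits on the two halves.** On $M$ and $M'$, identify the spinor bundles of the different metrics in the usual way. The connections then converge in $C^0$.

On the ends, $\tilde\nabla=\partial+O(r^{-1-q})$ uniformly in $j$. For a fixed large $R$, Hardy's inequality on $\{r\ge R\}$ therefore gives $\|\phi/r\|_{L^2}\le C\|\tilde\nabla\phi\|_{L^2}$ whenever $\phi/r\in L^2$. Also $\tilde\nabla\psi_\infty$ is bounded in $L^2$, since $2q+2>n$. So $(\psi_j-\psi_\infty)/r$ is bounded in $L^2$ on the end of $M$, and $\psi_j/r\to0$ in $L^2$ on the end of $M'$.

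Let $K\subset M$ be the compact region bounded by $\Sigma$ and $S_{R'}$, with $R'\ge2R$. Then
$$\|\phi\|_{H^1(K)}\le C_K\big(\|\tilde\nabla\phi\|_{L^2(K)}+\|\phi\|_{L^2(R\le r\le2R)}\big).$$
For the limiting connection this follows from Rellich's theorem, because a parallel spinor vanishing on an open set vanishes on $K$. It then holds uniformly for large $j$, and likewise on $M'$.

Consequently $\psi_j\to0$ in $H^1$ on compact subsets of $M'$. On compact subsets of $M$, a subsequence converges weakly in $H^1$ to a spinor $\psi$ with $\tilde\nabla\psi=0$. In both cases the boundary traces converge in $L^2$.

On the end, $(\psi-\psi_\infty)/r\in L^2$, so $\psi\not\equiv0$. Being parallel, $\psi$ is smooth up to $\Sigma$ and nowhere zero. Since $|\partial\psi|\le Cr^{-1-q}|\psi|$, it has a limit at infinity, which must be $\psi_\infty$.

**Step 2: the boundary condition.** Fix $x\in\Sigma$ and write $\delta=\delta_j$. Along the geodesic $\{x\}\times[-\delta,\delta]$, the endomorphism $\Gamma=c(\partial_y)$ is a $\nabla$-parallel self-adjoint involution. By Proposition 6(ii),
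$$\nabla_y\psi_j=\tilde\nabla_y\psi_j+\frac{s_j(x)}\delta\Big(1-\frac{|y|}\delta\Big)\Gamma\psi_j+\mathcal E\psi_j,\qquad|\mathcal E|\le C_j .$$
Put
$$I_j(x)=|\psi_j(x,-\delta)|+\int_{-\delta}^\delta|\tilde\nabla_y\psi_j|\,dy .$$
Gronwall's inequality gives $|\psi_j|\le C_jI_j(x)$ on the segment.

Let $\psi_j^\pm=\frac12(1\pm\Gamma)\psi_j$, and choose the sign for which $\pm s_j(x)\le0$. The term of order $1/\delta$ does not increase the norm of this component. Hence $\partial_y|\psi_j^\pm|\le|\tilde\nabla_y\psi_j|+C_j|\psi_j|$ almost everywhere. Integrating gives
$$\min\big(|\psi_j^+|,|\psi_j^-|\big)(x,\delta)\le(1+C_j\delta_j)\,I_j(x).$$
By Step 1 and (5.1), $I_j\to0$ in $L^2(\Sigma)$. So at each point of $\Sigma$,
$$c(\nu)\psi=\psi\quad\text{or}\quad c(\nu)\psi=-\psi.\tag{5.2}$$

**Step 3: contradiction.** Put $N=|\psi|^2>0$ and $X(Y)=\langle c(Y)\psi,\psi\rangle$. Then $|X|\le N$, and $\tilde\nabla\psi=0$ gives
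$$dN=-k(X^\sharp,\cdot),\qquad\nabla X=-Nk .$$
So the one-form $X$ is closed and $N^2-|X|^2$ is constant. By (5.2), $X=\pm N\nu^\flat$ on $\Sigma$. Therefore $|X|=N>0$ everywhere, and $\ker X$ defines a foliation having the components of $\Sigma$ as leaves. At infinity, $X$ tends to a nonzero constant covector $X_\infty$.

The vector field $V=X^\sharp/|X|^2$ is bounded, and its flow preserves $X$. Changing the sign of $X$ if necessary, assume that $V$ points into $M$ along a component $\Sigma_1$ of $\Sigma$. The flow carries $\Sigma_1$ through compact leaves, either forever or until it reaches another boundary component.

The union of these leaves is also a union of maximal orbits. In a small flow box every orbit meets every local leaf, so this union is open and closed. Hence it is all of $M$. Since $M$ is noncompact, the flow continues forever. It identifies $M$ with $\Sigma_1\times[0,\infty)$, and $X=du$, where $u\ge0$ is the flow time.

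But $du\to X_\infty\ne0$ forces $u\to-\infty$ along a coordinate ray in the direction $-X_\infty^\sharp$. This contradiction proves $E>|P|$. ∎

## 6. Proof of Theorem 4

### Proof of (a)

Put
$$\beta_0=\max\Big(-\frac\pi2,\ \frac\pi2-h\,\mathrm{dist}_\Sigma(\cdot,\Sigma_+)\Big),$$
where the distance is infinite on components that miss $\Sigma_+$. This function is $h$-Lipschitz and equals $\pm\pi/2$ on $\Sigma_\pm$. Almost everywhere on $\Sigma_\pm$ we have $d\beta_0=0$, and so $\Theta_{\beta_0}=\theta_\pm\le0$. At almost every other point,
$$\Theta_{\beta_0}\le H+\sqrt{p^2+|\omega|^2}+h\le0 .$$

Thus $d\beta_0$ lies almost everywhere in a closed ball whose centre and radius depend continuously on the point. Mollify $\beta_0$ in charts and combine the results with a partition of unity. This gives smooth functions $\beta$, with values in $[-\frac\pi2,\frac\pi2]$, converging uniformly to $\beta_0$. By convexity of the balls, $\Theta_\beta\le o(1)$ uniformly. ∎

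### Proof of (b)

*A periodic model.* Fix $\ell<\ell'<\pi$. Choose a smooth $1$-periodic function $Y(\xi)$ whose graph over $[-\frac14,\frac14]$ is a convex circular arc turning through the angle $\ell'$. If $h_0$ is the curvature of this arc, its length is $\ell'/h_0$. Choose $a\in(\frac14,\frac12)$ with $Y''>0$ on $[-a,a]$.

Next choose a smooth $\sigma$ with $\sigma(\xi+1)=-\sigma(\xi)$, as follows. On $[0,1]$ let $\sigma'$ be a nonnegative function supported in $(\frac14,\frac34)$, with $\sigma'>|Y''|$ on $[a,1-a]$. Set $\sigma(0)=-\frac12\int_0^1\sigma'$.

In Minkowski space with coordinates $(t,x,y,z)$, $z\in\mathbb R^{n-2}$, consider
$$t=\int_0^\xi\sinh\sigma,\qquad x=\int_0^\xi\cosh\sigma,\qquad y\ge Y(\xi).$$
The induced data are $g=d\xi^2+dy^2+|dz|^2$ and $k=\sigma'd\xi^2$. With $W=\sqrt{1+Y'^2}\ge1$, the boundary has
$$H=-Y''/W^3,\qquad p=\sigma'/W^2 .$$
Modulo $2$, we therefore have $\theta_-<0$ for $\xi\in[\frac14,\frac34]$ and $\theta_+<0$ for $\xi\in[\frac54,\frac74]$. These closed sets are separated by bands of width $\ell'/h_0$, on which $k=0$ and $H=-h_0$. So the model has a transition of size $\ell'$.

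The model can be written as $\{t=f(x),\ y\ge b(x)\}$. Here $f$ and $b$ are smooth with period $\Lambda=\int_0^2\cosh\sigma$, because $\int_0^2\sinh\sigma=0$. Also $\max|f'|<1-\eta$ for some $\eta\in(0,\frac12)$.

*A closed example.* Take the hypersurface at distance $1$ from the sphere of radius $2$ in $\mathbb R^{n-1}\times\{0\}\subset\mathbb R^n$. Near it the Euclidean metric is
$$dy^2+(1+y)^2dx^2+\big(2+(1+y)\cos x\big)^2g_{S^{n-2}},\qquad x\in\mathbb R/2\pi\mathbb Z,$$
where $y$ is the outward signed distance. Let $\chi(y)\in[0,1]$ be supported in $|y|<\eta$ and equal to $1$ near $0$. For $\varepsilon=2\pi/(j\Lambda)$, with $j$ a large integer, put
$$M=\big\{\,t=\varepsilon\chi(y)f(x/\varepsilon),\quad y\ge\varepsilon b(x/\varepsilon)\,\big\},$$
extended by $t=0$ outside. The gradient of the height function has norm at most $\max|f'|/(1-\eta)+O(\varepsilon)<1$. So $M$ is spacelike.

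After dilation by $1/\varepsilon$, these data converge smoothly to the model, uniformly about all boundary points. Define $\Sigma_\pm$ by the same intervals as in the model. Then $\theta_\pm<0$ on $\Sigma_\pm$. On the remaining bands,
$$H+\sqrt{p^2+|\omega|^2}\le-\frac{h_0-o(1)}\varepsilon,$$
and $\mathrm{dist}_\Sigma(\Sigma_+,\Sigma_-)\ge\varepsilon(\ell'/h_0-o(1))$. Fix $j$ so large that the boundary has a transition of size greater than $\ell$.

*Negative mass.* Keep this hypersurface. Replace the Minkowski metric by the Schwarzschild metric of mass $m<0$, centred at an interior point of the deleted solid region. As $m\to0$, the induced data converge smoothly on compact subsets of $M$. Outside a fixed compact set, $M$ is the static slice.

So for small $|m|$ we obtain a vacuum exterior with $E=m<0$. The strict inequalities above persist, and the boundary has a transition of size $\ell$, with $\theta_\pm<0$ on $\Sigma_\pm$. ∎

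### Proof of (c)

Take the example from (b) with $c\pi<\ell<\pi$. Define $\beta_0$ as in (a), with slope $h\pi/\ell$ in place of $h$. Then $\beta_0=\pm\pi/2$ on $\Sigma_\pm$. The quantity
$$H+p\sin\beta_0+c\,|d\beta_0+\omega\cos\beta_0|$$
equals $\theta_\pm<0$ almost everywhere on the compact sets $\Sigma_\pm$. Almost everywhere else it is at most $-h+ch\pi/\ell<0$. Mollify as in (a). ∎

## 7. A tilt-trapped boundary with no classically trapped enclosure

The following example shows that Theorem 3 does not follow by applying the classical theorems to another surface in $M$.

Write the Kruskal metric of positive mass as
$$\Omega^2(-dt^2+dy^2)+r^2g_{S^{n-1}}.$$
Here $\Omega$ and $r$ are smooth positive functions of $y^2-t^2$, and $r$ has positive derivative. Let $z$ be a Cartesian coordinate function on the unit sphere, and let $\chi(y)$ be an even cutoff equal to $1$ near $0$. For small $\varepsilon>0$, take the slice $t=2\varepsilon\chi(y)z$, and let $M$ be its part $\{y\ge-\varepsilon\}$.

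Consider $H$ and $\omega$ on the level sets of $y$ in this slice. Both vanish at $y=0$, by the symmetry $y\mapsto-y$. For $\varepsilon=0$ we have $\omega=0$ and $H=c_0y+O(y^2)$ with $c_0>0$. Hence on $\Sigma=\{y=-\varepsilon\}$,
$$\Theta_0=H+|\omega|=-c_0\varepsilon+O(\varepsilon^2)<0 .$$
So $\Sigma$ is tilt-trapped.

Each of the functions $y\mp t$ increases with $y$ along the slice and takes the value $\varepsilon>0$ somewhere on $\Sigma$. Their positive level sets are sections of spherically symmetric null hypersurfaces along which $r$ increases outwards. These level sets therefore have $\theta_\pm>0$.

Since $M\cong S^{n-1}\times[0,\infty)$, any hypersurface enclosing $\Sigma$ has a component $S$ that encloses $\Sigma$ by itself. The maximum of $y\mp t$ on $S$ is positive. At a maximum point, $S$ touches the corresponding level set from inside, so $\theta_\pm(S)>0$ there. Thus $S$ has both a point with $\theta_+>0$ and a point with $\theta_->0$, and is not classically trapped.
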